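\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\vc}{\textsc{Vertex Cover}}
\newcommand{\nc}{\textsc{NeighborCover}}
\newcommand{\pr}[1]{\mathbb{P}\left[ #1 \right]}
\newcommand{\ex}[1]{\mathbb{E}\left[ #1 \right]}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}

\title{Each Node Removes Its Own Weight on Average:\\ A Short Proof for Random Greedy Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof that a greedy maximal independent set, grown by sampling nodes in proportion to their weights, leaves behind a vertex cover of expected weight at most twice the minimum. Earlier proofs build a dual solution to a linear program, or combine induction with a weighted count of edges. Ours replaces these steps with an identity about a single node: the expected weight that a node removes from the graph equals its own weight. The theorem then follows from a set inclusion. The same identity recovers the guarantee against the linear programming relaxation, and gives the exact worst-case ratio $2-2/(\Delta+1)$ for unweighted graphs of maximum degree $\Delta$.
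\end{abstract}

\section{Introduction}

The weighted \vc{} problem asks for a lightest set of nodes that touches every edge of a graph. Simple 2-approximations have been known for decades~\cite{baryehuda1981,pitt1985}. No smaller constant can be achieved in polynomial time if the unique games conjecture holds and $\mathrm{P}\neq\mathrm{NP}$~\cite{khot2008}, and a recent preprint announces the same threshold without the conjecture~\cite{openai2026}.

One of the easiest algorithms to describe is the following. Sample a remaining node with probability proportional to its weight, put its remaining neighbors in the cover, delete the node and these neighbors, and repeat. The sampled nodes, which we call \emph{pivots}, form a maximal independent set. Veldt~\cite{veldt2024} named this algorithm \nc{} and used linear programming duality to prove that it is a 2-approximation in expectation. An inductive proof appears in an earlier preprint of Birmel\'e~\cite{birmele2012}, and the unweighted case goes back to Birmel\'e, Delbot, and Laforest~\cite{birmele2009}.

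This paper gives a simpler proof of the full weighted theorem. Consider the iteration in which a node $v$ is deleted, and suppose that $v$ and its remaining neighbors have total weight $W$. One of these nodes is the pivot, and it is $v$ with probability $w_v/W$. In that case $v$ removes weight $W$ from the graph, and otherwise it removes nothing. On average, then, $v$ removes exactly $w_v$. Every node in the output either belongs to an optimal cover or is removed by a node of that cover, and each of these two groups weighs at most the optimum in expectation. Section~\ref{sec:main} writes out this argument, which relies on no outside results.

\section{Background and Related Work}
\label{sec:background}

Throughout, $G=(V,E)$ is a finite simple graph with node weights $w_v\geq 0$, and $w(X)=\sum_{v\in X}w_v$ for $X\subseteq V$. We write $N[v]$ for the set consisting of $v$ and its neighbors. The linear programming (LP) relaxation of \vc{} is
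\begin{equation}
\label{eq:lp}
\begin{array}{ll}
\min & \displaystyle\sum_{v\in V} w_vx_v\\
\text{s.t.} & x_u+x_v\geq 1 \text{ for } (u,v)\in E\\
& x_v\geq 0 \text{ for } v\in V.
\end{array}
\end{equation}
We need this program only to describe earlier work and to state Corollary~\ref{cor:lp}.

\subsection{Earlier Proofs of the Approximation Guarantee}

Veldt's proof~\cite[Theorem 3.1]{veldt2024} is organized around edges. For each edge $e=(u,v)$ it introduces the probability $p_e$ that one endpoint becomes a pivot while both are still present. A first calculation expresses the expected cost as $\sum_e 2p_ew_uw_v/(w_u+w_v)$. A second, based on a family of disjoint events at each node, shows that the numbers $p_ew_uw_v/(w_u+w_v)$ are feasible for the dual of~\eqref{eq:lp}. Weak duality finishes the proof. Assadi et al.~\cite[Section 2.1]{assadi2024} give a condensed account of this argument for unit weights, on the way to a streaming algorithm for matchings. McGregor~\cite{mcgregor2026} recently simplified that matching algorithm and its analysis.

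Birmel\'e, Delbot, and Laforest~\cite{birmele2009} showed that the expected ratio is strictly less than 2 on every unweighted graph. Birmel\'e~\cite{birmele2012} then studied a weighted algorithm that coincides with \nc{} on graphs.\footnote{The preprint~\cite{birmele2012} claims a factor of 2 for all monotone covering problems. The proof of its Lemma 2 overlooks the case where the sampled element belongs to the optimal solution. This does no harm for graphs, which are the only case we discuss. We know~\cite{birmele2009} from its abstract and its description in~\cite{birmele2012}, so we claim no priority for the unit-weight bound in Corollary~\ref{cor:lp}.} His proof is an induction on the number of remaining nodes. It bounds the drop in the optimum after one pivot, substitutes this into a recurrence for the expected cost, and splits the resulting error term according to whether the pivot lies in an optimal cover $S$. The two parts are then balanced by counting the edges between $S$ and $V\setminus S$ from both sides, with weight $w_uw_v$ on edge $(u,v)$.

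\subsection{Related Techniques}

Our proof borrows three familiar ideas. Splitting the output into its parts inside and outside a fixed optimal cover is standard in the analysis of Pitt's algorithm~\cite{pitt1985}. The clusters defined below are, for unit weights, those of the \textsc{Pivot} algorithm of Ailon, Charikar, and Newman~\cite{ailon2008}. Their analysis conditions on the pivot falling in a given triangle, and Veldt's conditions on it falling in a given edge. We condition on it falling in a neighborhood. Finally, the chance that a node comes first in its own neighborhood is the quantity behind the probabilistic proof of the Caro--Wei bound~\cite{alon2016}. Our contribution is identity~\eqref{eq:identity} and its use in proving the theorem, neither of which we have seen elsewhere.

\section{A Node-by-Node Analysis of the Independent Set Algorithm}
\label{sec:main}

\subsection{Setup and Approximation Guarantee}

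Algorithm~\ref{alg:nc} states \nc{} with one piece of added bookkeeping. When $v$ is chosen as a pivot, the nodes that leave the undecided set $\cU$, including $v$, form its \emph{cluster} $K_v$. A node that never becomes a pivot has $K_v=\emptyset$. If only nodes of weight zero are undecided, any of them may be chosen as the pivot. No two pivots are adjacent, so the output $\cC=V\setminus\cI$ is always a vertex cover.

\begin{algorithm}[t]
\caption{$\nc(G)$, with clusters recorded}
\label{alg:nc}
\begin{algorithmic}
\State $\cU\leftarrow V$, $\cI\leftarrow\emptyset$, and $K_v\leftarrow\emptyset$ for all $v\in V$
\While{$\cU\neq\emptyset$}
\State Choose a pivot $v\in\cU$ with probability $w_v/w(\cU)$
\State $K_v\leftarrow N[v]\cap\cU$
\State $\cI\leftarrow\cI\cup\{v\}$ and $\cU\leftarrow\cU\setminus K_v$
\EndWhile
\State Return $\cC=V\setminus\cI$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
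\label{thm:main}
For every vertex cover $S$ of $G$, the output of \nc{} satisfies $\ex{w(\cC)}\leq 2w(S)$.
\end{theorem}

\begin{proof}
We first show that every node $v$ satisfies
\begin{equation}
\label{eq:identity}
\ex{w(K_v)}=w_v.
\end{equation}

\paragraph{Expected weight of a cluster.}
A node of weight zero can be a pivot only when $w(\cU)=0$, so assume $w_v>0$. Exactly one iteration removes $v$. Condition on which iteration this is and on the set $\cU$ at its start, and let $B=N[v]\cap\cU$. An iteration starting from $\cU$ removes $v$ if and only if its pivot lies in $B$, so under this conditioning the pivot is drawn from $B$ in proportion to weight. With probability $w_v/w(B)$ the pivot is $v$ and $K_v=B$. Otherwise $K_v=\emptyset$. The conditional expectation of $w(K_v)$ is therefore always $w_v$, which proves~\eqref{eq:identity}.

\paragraph{Cost of the cover.}
Each node of $\cC$ lies in the cluster of an adjacent pivot, and $S$ contains either the node or that pivot. Hence $\cC\subseteq S\cup\bigcup_{v\in S}K_v$, and
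\[
\ex{w(\cC)}\leq w(S)+\sum_{v\in S}\ex{w(K_v)}=2w(S).\qedhere
\]
\end{proof}

Taking $S$ to be a minimum weight cover gives Theorem 3.1 of~\cite{veldt2024}, for all graphs and all nonnegative weights.

\subsection{Fractional Covers and Bounded Degrees}

The dual solution in~\cite{veldt2024} shows slightly more than the theorem states, since it compares the algorithm with the optimal value $\mathrm{LP}$ of~\eqref{eq:lp}. Identity~\eqref{eq:identity} gives this as well, still without duality.

\begin{corollary}
\label{cor:lp}
\nc{} satisfies $\ex{w(\cC)}\leq 2\,\mathrm{LP}$. For unit weights and maximum degree $\Delta\geq1$, it satisfies $\ex{|\cC|}\leq\left(2-\frac{2}{\Delta+1}\right)\mathrm{LP}$, with equality on the star with $\Delta$ leaves.
\end{corollary}

\begin{proof}
Let $x$ be optimal for~\eqref{eq:lp}. If $u\in\cC$ lies in $K_v$, then $(u,v)\in E$ and so $w_u\leq w_ux_u+w_ux_v$. Summing over $u\in\cC$ gives
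\[
w(\cC)\leq\sum_{u\in\cC}w_ux_u+\sum_{v\in\cI}\bigl(w(K_v)-w_v\bigr)x_v.
\]
By~\eqref{eq:identity}, the coefficient of $x_v$ in the second sum has expectation $w_v-w_v\pr{v\in\cI}=w_v\pr{v\in\cC}$. Therefore
\[
\ex{w(\cC)}\leq 2\sum_{v\in V}w_vx_v\,\pr{v\in\cC}\leq 2\,\mathrm{LP}.
\]
For unit weights, the conditional probability that $v$ is a pivot in the proof of Theorem~\ref{thm:main} is $1/|B|\geq 1/(\Delta+1)$. Thus $\pr{v\in\cC}\leq\Delta/(\Delta+1)$, which gives the second bound.

On the star, both $\mathrm{LP}$ and the minimum cover size equal 1. The algorithm pays $\Delta$ if the first pivot is the center, which has probability $1/(\Delta+1)$, and pays 1 otherwise. Its expected cost is $2\Delta/(\Delta+1)$.
\end{proof}

\section{Conclusions and Discussion}

We have derived the guarantee for \nc{} from one conditional probability and one set inclusion. The saving comes from following a node instead of an edge. An edge may disappear without either endpoint being chosen, so an edge-based analysis carries the unknown probabilities $p_e$ and needs a second argument to relate them to the optimum. A node is removed exactly once in every run, and the conditional expected weight of its cluster is the same whenever that happens. No unknown probability is left over, so there is no dual solution to construct or verify. Because~\eqref{eq:identity} already describes the whole run, we also need no induction, no sum over iterations, and no double count of edges.

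The proof depends on one property of the algorithm: at any time, the nodes that $v$ would remove are exactly the nodes that would remove $v$. It also uses the fact that once $v$ is removed, every edge at $v$ is covered. This second fact fails in hypergraphs, where placing $v$ in the independent set can force other nodes into the cover much later. Our argument therefore does not address the extension to 3-uniform hypergraphs raised in~\cite{veldt2024}.

\end{document}
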